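\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Open Question}
\newcommand{\Detect}{\textnormal{\textsc{Detect}}}
\newcommand{\List}{\textnormal{\textsc{List}}}
\newcommand{\MemDetect}{\textnormal{\textsc{MemDetect}}}
\newcommand{\Yes}{\textnormal{\textsc{Yes}}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\diff}{\operatorname{diff}}
\newcommand{\Gad}{\mathsf{Gadget}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\tf}{t_{\mathsf{final}}}

\title{Dynamic Distributed Clique Finding\\ Beyond Bounded-Degree Networks}
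\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonne and Censor-Hillel (ICALP 2019) asked how much bandwidth is needed to find cliques in a dynamic network when the output must be correct in the very round of each change. Chang, Chen, Chen, Mishra, and Yang (DISC 2025) proved the first lower bounds for the two problems that remained open, and matched them for triangles in bounded-degree networks. We study networks of arbitrary degree.

For membership-detection of $K_s$ under edge insertions, we raise the lower bound from $\Omega(\log\log n)$ to $\Omega(\log^{1/3}n)$, and the new bound also holds for randomized algorithms. We give deterministic algorithms with bandwidth $\log^{1/2+o(1)}n$ for $s\le4$ and $\log^{2/3+o(1)}n$ for every constant $s$. The previous upper bounds were $O(\log n)$ for triangles and $O(\sqrt n)$ for larger cliques. The exact exponent of $\log n$ remains open.

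For detection and listing of $K_s$ under both edge and node insertions, we show that the deterministic bandwidth complexity is $\Theta(\log\log n)$ for every constant $s\ge3$. This closes the gap between $\Omega(\log\log\log n)$ and $O(\log n)$ and answers two questions of Bonne and Censor-Hillel.
\end{abstract}

\section{Introduction}

With messages of unlimited size, every node can find the cliques containing it in one round. Clique finding therefore isolates the cost of limited bandwidth. Bonne and Censor-Hillel~\cite{BC} studied this cost in networks that change over time. They determined it for most variants of the problem and posed five questions about the others. Liu~\cite{Liu} answered one. Chang, Chen, Chen, Mishra, and Yang~\cite{CCCMY} proved lower bounds for the other four, which are tight for triangles when degrees are bounded, and asked whether higher degrees allow stronger lower bounds. We show that they do, and that the known upper bounds can be improved as well.

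\subsection{Models}

We use the model of~\cite{BC,CCCMY}. A dynamic network is a sequence of graphs $G^0,G^1,\ldots$ whose nodes have distinct identifiers in $[n]$. The nodes know $n$ and $G^0$. Round $t$ has three steps. First, at most one topological change turns $G^{t-1}$ into $G^t$. Next, each node sends a message of $B$ bits to each neighbor, where $B$ is the \emph{bandwidth}. Finally, each node produces an output. Local computation is free.

\paragraph{Topological changes} An \emph{edge insertion} joins two existing nodes. A \emph{node insertion} adds a node together with edges to any set of existing nodes. A node sees the identifiers of its current neighbors, but it is not told which kind of change gave it a new neighbor.

\paragraph{Algorithms} A \emph{one-round} algorithm must give outputs that are correct for $G^t$ at the end of every round $t$. Algorithms are deterministic unless stated otherwise. A \emph{randomized} algorithm may use shared and private coins. We require only that, for each fixed dynamic network, each node, and each round, the output is correct with probability at least $2/3$.

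\subsection{Problems}

Throughout, $s\ge3$ is a constant.
\begin{description}
\item[Membership Detection] In $\MemDetect(K_s)$, each node decides whether it lies in an $s$-clique.
\item[Listing] In $\List(K_s)$, each $s$-clique must be listed by some node, and nothing else may be listed.
\item[Detection] In $\Detect(K_s)$, some node must output $\Yes$ if and only if the network has an $s$-clique.
\end{description}
The \emph{one-round bandwidth complexity} of a problem is the least $B$ for which it has a one-round algorithm. A listing algorithm also solves detection.

\subsection{Our Contributions}

Table~\ref{tab} compares our results with the best earlier bounds that we know for general networks.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
 & \multicolumn{2}{l|}{Lower bound} & \multicolumn{2}{l|}{Upper bound}\\ \cline{2-5}
 & Previous~\cite{CCCMY} & New & Previous~\cite{BC} & New\\ \hline
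\multicolumn{5}{|l|}{\textbf{Edge insertions}}\\ \hline
$\MemDetect(K_3)$ & $\Omega(\log\log n)$ & $\Omega(\log^{1/3}n)$ & $O(\log n)$ & $\log^{1/2+o(1)}n$\\
$\MemDetect(K_4)$ & $\Omega(\log\log n)$ & $\Omega(\log^{1/3}n)$ & $O(\sqrt n)$ & $\log^{1/2+o(1)}n$\\
$\MemDetect(K_s)$, $s\ge5$ & $\Omega(\log\log n)$ & $\Omega(\log^{1/3}n)$ & $O(\sqrt n)$ & $\log^{2/3+o(1)}n$\\ \hline
\multicolumn{5}{|l|}{\textbf{Edge insertions and node insertions}}\\ \hline
$\Detect(K_s)$, $\List(K_s)$ & $\Omega(\log\log\log n)$ & $\Omega(\log\log n)$ & $O(\log n)$ & $O(\log\log n)$\\ \hline
\end{tabular}
\caption{One-round bandwidth complexity in networks of arbitrary degree.}\label{tab}
\end{table}

\paragraph{Finding cliques under edge insertions} Open Questions 1 and 3 of~\cite{BC} concern membership-detection. The main theorem of~\cite{CCCMY} is a deterministic $\Omega(\log\log n)$ lower bound, and its authors show that their argument does not extend to randomized algorithms. We improve the bound exponentially and allow randomization.

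\begin{thm}\label{thm:memLB}
For every constant $s\ge3$, every one-round algorithm for $\MemDetect(K_s)$ under edge insertions, deterministic or randomized, has bandwidth $\Omega(\log^{1/3}n)$.
\end{thm}

Large degrees are essential here, since bandwidth $O(\log\log n)$ suffices for triangles in bounded-degree networks~\cite{CCCMY}. One might now expect the true bound to be $\log n$, the length of one identifier. This is false for every $s$.

\begin{thm}\label{thm:memUB}
$\MemDetect(K_s)$ under edge insertions has a deterministic one-round algorithm with bandwidth $O(\sqrt{\log n}\,\log\log n)$ for $s\in\{3,4\}$, and with bandwidth $O(\log^{2/3}n\,(\log\log n)^{1/3})$ for every constant $s\ge5$.
\end{thm}

\begin{corollary}
For every constant $s\ge3$, the deterministic and the randomized one-round bandwidth complexities of $\MemDetect(K_s)$ under edge insertions are $\log^{\Theta(1)}n$ and $o(\log n)$.
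\end{corollary}

We do not determine the exponent, so these two questions are not fully closed.

\paragraph{Finding cliques under edge insertions and node insertions} Open Questions 2 and 5 of~\cite{BC} concern listing when both kinds of insertion occur. We answer them completely.

\begin{thm}\label{thm:mixLB}
For every constant $s\ge3$, every deterministic one-round algorithm for $\Detect(K_s)$ under edge insertions and node insertions has bandwidth $\Omega(\log\log n)$.
\end{thm}

\begin{thm}\label{thm:mixUB}
For every $s\ge3$, $\List(K_s)$ under edge insertions and node insertions has a deterministic one-round algorithm with bandwidth $\log\log n+O(1)$.
\end{thm}

\begin{corollary}
For every constant $s\ge3$, the one-round bandwidth complexities of $\Detect(K_s)$ and $\List(K_s)$ under edge insertions and node insertions are $\Theta(\log\log n)$.
\end{corollary}

\subsection{Additional Related Work}

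For static networks, lower bounds for triangle detection began with one-round algorithms~\cite{ACKL,FGKO}. They reached $\Omega(\log\log n)$ rounds in the work of Assadi and Sundaresan~\cite{AS}, and recently $\Omega(\log n/\log\log n)$ rounds in the work of Danieli and Waizer~\cite{DW}. These bounds do not transfer to our model, where the nodes know the initial graph and observe the changes one at a time. Censor-Hillel, Kolobov, and Schwartzman~\cite{CKS} studied amortized complexity with many changes per round. See~\cite{survey} for a survey.

Several of our ingredients come from earlier work.
\begin{itemize}
\item Lemma~\ref{lem:clone} uses the information-complexity approach to set disjointness~\cite{BJKS}. It bounds a product of likelihood ratios in the same way as~\cite{DW}. Adding up a cost over all time scales is similar in spirit to the lower bound of Pagh, Segev, and Wieder~\cite{PSW} for filters on sets of unknown size.
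\item The four scenarios in the proof of Theorem~\ref{thm:mixLB} are adapted from~\cite{CCCMY}. We replace their gadget and their Ramsey argument.
\item Comparing identifiers at their first differing bit goes back to Cole and Vishkin~\cite{CV} and was applied to this problem in~\cite{CCCMY}. Liu~\cite{Liu} lets the earliest inserted node list a clique.
\item Our signals are essentially the two-round triangle algorithm of~\cite{BC}, where long messages are also spread over many rounds. Lemma~\ref{lem:frequent} combines hashed filters~\cite{CFGMW}, batches of geometrically growing sizes~\cite{BS}, and the method of conditional expectations~\cite{ES}.
\end{itemize}

\subsection{Roadmap}

Section~\ref{sec:prelim} collects notation and two lemmas, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:LB} proves the lower bounds and Section~\ref{sec:UB} the upper bounds. Section~\ref{sec:concl} lists open problems.

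\section{Preliminaries}\label{sec:prelim}

Logarithms are base two and $n$ is sufficiently large. We put $\lambda=\lceil\log n\rceil$ and identify each node with its identifier, viewed as a $\lambda$-bit string. The neighborhood of $x$ in $G^t$ is $N^t(x)$. The \emph{view} of a node consists of its identifier, $G^0$, and its neighbor lists and received messages so far. In the lower bounds, all nodes may also know the round number. We assume that messages have exactly $B\ge1$ bits; allowing shorter messages changes $B$ by at most one.

We write $\Ent$ for entropy, $\Inf$ for mutual information, and $\TV$ for total variation distance. We use two standard facts. If $\xi_1,\ldots,\xi_N$ are independent, then $\sum_j\Inf(\xi_j;X)\le\Ent(X)$. If $\xi$ is a uniform bit and $X$ has law $P_\xi$, then $\Inf(\xi;X)\ge\frac12\TV(P_0,P_1)^2$, by Pinsker's inequality.

The first lemma says that a noisy step function reveals a constant fraction of the bits of the position of its step. Its proof uses the classical exponential bound on the square function of a bounded martingale, which we derive.

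\begin{lemma}\label{lem:step}
Let $T=2^\ell$, let $i$ be uniform in $[T]$, and let $A\subseteq[T]$ be a random set. Suppose that, conditioned on any value of $i$, each $j\ge i$ lies in $A$ with probability at least $1/8$, and each $j<i$ lies in $A$ with probability at most $1/100$. Then $\Inf(i;A)\ge(\ell-1)/12800-1$.
\end{lemma}

\begin{proof}
For a dyadic interval $J\subseteq[T]$, let $\mu(J)=|A\cap J|/|J|$. If $J$ has left half $J^-$ and right half $J^+$, let $\delta(J)=(|A\cap J^+|-|A\cap J^-|)/|J|$, so that $\mu(J^\pm)=\mu(J)\pm\delta(J)$. For a singleton, let $\delta(J)=0$. Put $\Sigma(A,i)=\sum_{J\ni i}\delta(J)^2$.

For each of the $\ell-1$ lengths $|J|\ge4$, with probability $1/4$ the point $i$ lies in the third quarter of the interval $J$ that contains it. For such $i$, we have $\Ex[\delta(J)\mid i]\ge\frac1{32}-\frac1{200}>\frac1{40}$. Hence $\Ex[\Sigma]\ge(\ell-1)/6400$.

Now fix $A$. We claim that for each dyadic $J$, the average over $j\in J$ of $\exp(\frac12\sum_{j\in J'\subseteq J}\delta(J')^2)$ is at most $2-\mu(J)^2$. This is clear for singletons. By induction, with $\mu=\mu(J)$ and $\delta=\delta(J)$, the average is at most
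\[
e^{\delta^2/2}(2-\mu^2-\delta^2)\le e^{\delta^2/2}(1-\delta^2/2)(2-\mu^2)\le2-\mu^2 .
\]
Thus $\frac1T\sum_je^{\Sigma(A,j)/2}\le2$. Let $p$ be the law of $i$ given $A$. Jensen's inequality gives
\[
\sum_jp(j)\Big(\tfrac12\Sigma(A,j)-\ln(Tp(j))\Big)\le\ln2 .
\]
Averaging over $A$ shows that $\Inf(i;A)\ge\frac12\Ex[\Sigma]-\ln2$ in nats, and hence also in bits.
\end{proof}

The second lemma is the usual probabilistic construction of a disperser.

\begin{lemma}\label{lem:disperser}
For all positive integers $M$ and $L$, there are sets $R_M(y)\subseteq[M]$ for $y\in[n]$, each of size at most $D=4L(\lambda^3+\lambda)$, such that every $A\subseteq[M]$ with $|A|\ge M/(4L)$ is disjoint from $R_M(y)$ for at most $M/\lambda^3$ values of $y$.
\end{lemma}

\begin{proof}
Form each set from $D$ independent uniform samples, and let $k=\lfloor M/\lambda^3\rfloor+1$. Some such $A$ misses $k$ of the sets with probability at most $2^Mn^ke^{-kD/(4L)}<1$.
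\end{proof}

\section{Technical Overview}\label{sec:overview}

\subsection{Lower Bounds for Finding Cliques}

We describe both arguments for triangles.

\paragraph{\boldmath The $\Omega(\log^{1/3}n)$ bound} There are $k=\Theta(B)$ hubs, each with a large set of old neighbors. Then $T=n^{\Theta(1)}$ new nodes arrive one at a time, and each attaches to a random set of hubs. At some point, a new node $v$ is joined to an old node $u$. There are too many old nodes for $v$ to know the hub of $u$, so its message must work for all hubs. We formalize this by placing a clone of $u$ at every hub.

A message of $B$ bits cannot describe a random set of $k$ hubs. So the clones together can tell whether $v$ has already arrived, and they can do so at all times. By Lemma~\ref{lem:step}, they learn $\Omega(\log T)$ bits about each arrival. An arrival takes $O(k)$ rounds, in which the $k$ clones receive $O(k^2B)=O(B^3)$ bits.

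\paragraph{\boldmath The $\Omega(\log\log n)$ bound} A node $w$ with neighbors $u$ and $v$ must distinguish the insertion of $\{u,v\}$ from the insertion of a node adjacent to both. The Ramsey argument of~\cite{CCCMY} is exponential in the number of message \emph{histories}. We give $w$ many old neighbors, so that we can try many nodes $u$ without changing the view of $v$. Each try eliminates one possible value of a \emph{single} message of $v$. Only $2^{O(B)}$ tries are needed, which saves an exponential.

\subsection{Upper Bounds for Finding Cliques}

For listing, each node announces the first position at which it differs from its new neighbor. No third identifier differs from both $u$ and $v$ at a position where these two differ, so this resolves the ambiguity above.

For membership-detection, the difficulty lies with the endpoints $u,v$ of the new edge, who need to know their common neighbors. Sending an identifier takes $L\approx(\log n)/B$ rounds, so a node that gains neighbors quickly falls behind in announcing them. Since only one edge arrives per round, few nodes can be behind at once.

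We show that one endpoint knows all common neighbors, except for some that lie on short lists held by both endpoints. There are two reasons why the lists are short. A node that gains many neighbors is eventually recognized at distance two. A node with many neighbors that are behind can use them as parallel channels. Each listed node is then named by a time at which it gained an edge, using $O(\log\log n)$ bits. Up to $\log\log n$ factors, the final message has $L$ bits for $s\le4$ and $L^2$ bits in general.

\section{Lower Bounds for Finding Cliques}\label{sec:LB}

In both proofs, the initial graph contains disjoint $(s-2)$-cliques $W_1,\ldots,W_k$, called \emph{hubs}. A node is \emph{attached} to a hub if it is adjacent to all nodes of that hub.

\subsection{Proof of Theorem~\ref{thm:memLB}}

Fix a randomized algorithm with bandwidth $B\le\log n$. Let $k=300B$, and let $T$ be the largest power of two not exceeding $n^{1/4}$.

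\paragraph{Hard instances} Apart from the hubs, $G^0$ consists of isolated nodes, split into a set $V$ of size $T$ and a set $I$ of size at least $n/2$. An instance is given by pairwise disjoint sets $U_1,\ldots,U_k\subseteq I$ and a \emph{stream} $S=(z_1,\ldots,z_T)$. Here $z_i=(v_i,Y_i)$, the sequence $v_1,\ldots,v_T$ is an ordering of $V$, and $Y_i\subseteq[k]$.
\begin{enumerate}
\item In the first phase, each pair $(w,x)\in[k]\times I$ has its own $s-2$ rounds. They are used to attach $x$ to $W_w$ if $x\in U_w$.
\item The second phase has $T$ slots of $k(s-2)+1$ rounds. In slot $i$, node $v_i$ is attached to $W_w$ for each $w\in Y_i$. The last round of each slot has no change.
\end{enumerate}
For $i\le j$ and $u\in U_w$, the \emph{query} $(i,j)$ at $u$ follows this schedule, but inserts $\{u,v_i\}$ in the last round of slot $j$. The neighborhood of $u$ is then $W_w\cup\{v_i\}$, so $u$ must output $\Yes$ exactly when $w\in Y_i$. The messages that $u$ receives from $W_w$ in this round are the same as without the query.

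\paragraph{Cloning a node} Let player $w$ simulate the nodes $W_w\cup U_w$, and let a coordinator simulate $V$. In the execution without a query, the players talk only to the coordinator. Let $\Gamma$ consist of all messages between $V$ and the hubs. It has at most $g=O(T^2k^2B)=n^{1/2+o(1)}$ bits. The simulation still makes sense if a node lies in several sets $U_w$: each of these players runs its own copy of that node.

For $e\in\{0,1\}^k$, define the experiment $\mathcal E_e$ as follows. Choose $S$ and $u\in I$ uniformly. Independently for each $x\in I\setminus\{u\}$, choose uniform $d(x)\in[k]$ and $\xi_x\in\{0,1\}$, and put $x$ in $U_{d(x)}$ if $\xi_x=1$. Put $u$ in $U_w$ for each $w$ with $e_w=1$. If $e$ is the $w$th unit vector $\mathbf e_w$, this is a legal instance. If $e=\mathbf1$, every hub has a copy of $u$. A copy answers the query $(i,j)$ by using the message that $v_i$ would send to a new neighbor $u$.

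\begin{lemma}\label{lem:clone}
In $\mathcal E_{\mathbf1}$, for all $i\le j$ and $w\in[k]$, with probability at least $0.65$ the copy of $u$ at $W_w$ answers the query $(i,j)$ correctly, that is, outputs $\Yes$ if and only if $w\in Y_i$.
\end{lemma}

\begin{proof}
Let $\omega$ consist of $S$, all coins, $u$, and the values $d(x)$ for $x\ne u$. Let $P_e$ be the law of $\Gamma$ given $\omega$ in $\mathcal E_e$.

Consider first the experiment in which $u$ also receives uniform $d(u)$ and $\xi_u$ and is treated like the other nodes. There, $\sum_{x\in I}\Inf(\xi_x;\Gamma\mid S,\text{coins},d)\le g$. Given $\omega$ and $d(u)=w$, the law of $\Gamma$ is $P_{\mathbf0}$ if $\xi_u=0$ and $P_{\mathbf e_w}$ if $\xi_u=1$. Therefore $\Ex_{\omega,w}[\frac12\TV(P_{\mathbf0},P_{\mathbf e_w})^2]\le g/|I|$, and
\begin{equation}\label{eq:tv}
\Ex_\omega\sum_{w}\TV(P_{\mathbf0},P_{\mathbf e_w})\le k\sqrt{2g/|I|}=o(1).
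\end{equation}

Given $\omega$, the sets $U_w$ are independent, and the law of $U_w$ depends only on $e_w$. A transcript occurs exactly when the coordinator and each player, fed the incoming messages written in it, produce the outgoing messages written in it. This has two consequences. First, $P_e(\Gamma)=c(\Gamma)\prod_wp_w(\Gamma,e_w)$ for some functions $c,p_1,\ldots,p_k$. Second, the law of $U_w$ given $(\omega,\Gamma)$ depends on $e$ only through $e_w$.

Write $a_+=\max\{a,0\}$. Wherever $P_{\mathbf0}(\Gamma)>0$, the first consequence gives
\[
\Big(1-\frac{P_{\mathbf1}}{P_{\mathbf0}}\Big)_+=\Big(1-\prod_w\frac{P_{\mathbf e_w}}{P_{\mathbf0}}\Big)_+\le\sum_w\Big(1-\frac{P_{\mathbf e_w}}{P_{\mathbf0}}\Big)_+ .
\]
Taking expectations under $P_{\mathbf0}$ yields $\TV(P_{\mathbf0},P_{\mathbf1})\le\sum_w\TV(P_{\mathbf0},P_{\mathbf e_w})$. By~\eqref{eq:tv} and the second consequence, the laws of $(\omega,\Gamma,U_w)$ in $\mathcal E_{\mathbf1}$ and in $\mathcal E_{\mathbf e_w}$ are at distance $o(1)$. This triple determines both $Y_i$ and the answer of the copy at $W_w$. In $\mathcal E_{\mathbf e_w}$, that answer is correct with probability at least $2/3$.
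\end{proof}

\paragraph{The clones recognize arrivals} From now on we work in $\mathcal E_{\mathbf1}$. Let $\rho$ consist of the coins, $u$, and $U_1,\ldots,U_k$. It is independent of $S$. Let $\Pi$ consist of the messages that the $k$ copies of $u$ receive during the second phase without a query. Its length is $|\Pi|=O(Tk^2B)=O(TB^3)$.

For $j\in[T]$, $v\in V$, and $M\in\{0,1\}^B$, let $O_j(v,M)\subseteq[k]$ be the set of copies that would output $\Yes$ if, in the last round of slot $j$, they gained the neighbor $v$ and received $M$ from it. On views that never occur, the output is fixed arbitrarily. Define
\[
F_j=\big\{(v,Y):\ |Y\mathbin{\triangle}O_j(v,M)|\le0.4k\text{ for some }M\big\}.
\]
The sets $F_j$ are determined by $(\rho,\Pi)$.

\begin{lemma}\label{lem:filter}
$\Pr[z_i\in F_j]\ge1/8$ for $j\ge i$, and $\Pr[z_i\in F_j]\le1/100$ for $j<i$.
\end{lemma}

\begin{proof}
Let $j\ge i$, and let $M$ be the message of $v_i$ in the query $(i,j)$. By Lemma~\ref{lem:clone}, the expected size of $Y_i\mathbin{\triangle}O_j(v_i,M)$ is at most $0.35k$. Markov's inequality gives the first claim.

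For $j<i$, the set $Y_i$ is uniform and independent of $v_i$ and of all sets $O_j(v,M)$. By Hoeffding's inequality and a union bound over $M$, the probability is at most $2^Be^{-k/50}=2^Be^{-6B}<1/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memLB}]
Choose $i\in[T]$ uniformly and independently of everything else, and let $A=\{j:z_i\in F_j\}$. By Lemmas~\ref{lem:step} and~\ref{lem:filter}, $\Inf(i;A)=\Omega(\log T)$. On the other hand, $A$ is determined by $(z_i,\rho,\Pi)$, so
\begin{align*}
\Inf(i;A)&\le\Inf(i;z_i\mid\rho,\Pi)\le\log(T2^k)-\frac1T\sum_{j=1}^T\Ent(z_j\mid\rho,\Pi)\\
&\le\log(T2^k)-\frac{\Ent(S)-|\Pi|}{T}\le\log e+\frac{|\Pi|}{T}=O(B^3).
\end{align*}
Here we used $\Ent(S)=\log(T!)+kT\ge T\log(T/e)+kT$. Thus $B^3=\Omega(\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixLB}}

Suppose that a deterministic algorithm has bandwidth $B\le(\log\log n)/(s+5)$. Let
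\[
q=2^B,\qquad k=q^2+1,\qquad r=q^{s-2},\qquad R=r^{k(k+1)} .
\]
Then
\begin{equation}\label{eq:small}
rk\cdot k^2B=O(q^{s+4}B)=o(\log n).
\end{equation}
In particular, $R=n^{o(1)}$.

\paragraph{Hard instances} The initial graph consists of the $k$ hubs. Let $I$ be the set of unused identifiers, and let $\tf=kn+k+1$. For $i\in[k]$, $U\subseteq I$, and $v\in I\setminus U$, the sequence $\Gad(i,U,v)$ inserts the nodes of $U$ in increasing order, one per round from round $(i-1)n+1$, and inserts $v$ in round $kn+i$. Each inserted node is attached to $W_i$ and has no other neighbors. Gadgets with different indices and disjoint node sets can run together without affecting each other.

One more change occurs in round $\tf$. It is never incident to a hub, so it does not affect the messages sent by the hubs in that round.

Let $\sigma_i(U,v)$ consist of the messages that $v$ receives from $W_i$ in $\Gad(i,U,v)$ through round $\tf$. The vector $\sigma(U,v)=(\sigma_i(U,v))_{i\in[k]}$ ranges over a fixed set of at most $R$ values. Let $f_i^\sigma(v,x)\in[r]$ encode the messages that $v$ sends to $W_i$ in round $\tf$ if its received messages are $\sigma_i$ and its new neighbor is $x$. Define it arbitrarily when this view cannot occur. Given $\sigma$ and $A\subseteq[k]\times[r]$, say that $v$ \emph{blocks} $x\ne v$ if $(i,f_i^\sigma(v,x))\in A$ for some $i$.

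\begin{lemma}\label{lem:sets}
There are a vector $\sigma$ and disjoint sets $U,U',S_0\subseteq I$ with the following properties.
\begin{enumerate}
\item $|S_0|=n^{1-o(1)}$, and $\sigma(U,v)=\sigma(U',v)=\sigma$ for all $v\in S_0$.
\item For every $A\subseteq[k]\times[r]$ and every $Q\subseteq I$ with $|Q|\le\lambda+1$, the set of nodes in $I\setminus Q$ that no node of $Q$ blocks either has fewer than $\sqrt n$ elements or intersects $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $I$ randomly into $U^1,\ldots,U^{R+1},V$, placing each node in each $U^p$ with probability $1/(2R+2)$. There are at most $R\,2^{rk}(n+1)^{\lambda+1}=2^{O(\log^2n)}$ triples $(\sigma,A,Q)$. A set of at least $\sqrt n$ nodes misses $U^p$ with probability at most $\exp(-\sqrt n/(2R+2))$. So for some partition, $|V|\ge n/3$ and the second property holds for every $\sigma$ and every $U^p$.

For each $v\in V$, two of the $R+1$ vectors $\sigma(U^p,v)$ are equal. The same pair of sets and the same vector serve at least $|V|/(R+1)^3$ nodes $v$. These nodes form $S_0$.
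\end{proof}

Fix these objects and write $f_i=f_i^\sigma$. For $u\in U$ and $v\in S_0$, consider for each $i\in[k]$ the execution of $\Gad(i,U,v)$ in which $\{u,v\}$ is inserted in round $\tf$. The \emph{$u$-profile} of $v$ records, for every $i$, the messages that $u$ receives from $W_i$ after round $kn$, and all messages that $u$ and $v$ send in round $\tf$. For each $u$, the number of profiles is at most $R'=Rq^{2(s-1)k}=2^{O(k^2B)}$. The view of $u$ through round $kn$ does not depend on $v$.

\begin{lemma}\label{lem:eliminate}
Let $u\in U$, and let all nodes of a nonempty set $S'\subseteq S_0$ have the same $u$-profile. Then there is $i\in[k]$ such that $f_i(v,c)\ne f_i(v,u)$ for all distinct $v,c\in S'$.
\end{lemma}

\begin{proof}
Since $k>q^2$, there are indices $i\ne i'$ for which the profile has the same pair of messages on the edge $\{u,v\}$. Suppose that $f_i(v,c)=f_i(v,u)$ for distinct $v,c\in S'$. Consider four scenarios, where the last change occurs in round $\tf$.
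\begin{description}
\item[(S1)] Run $\Gad(i,U,v)$ and insert $\{u,v\}$.
\item[(S2)] Run $\Gad(i,U,c)$ and $\Gad(i',U',v)$, and insert $\{u,v\}$.
\item[(S3)] Run $\Gad(i,U',v)$ and $\Gad(i',U,c)$, and insert $\{u,v\}$.
\item[(S4)] Run $\Gad(i,U,v)$ and insert the node $c$ with neighbors $u$ and $v$.
\end{description}
Only (S1) contains an $s$-clique. We show that each node of (S1) has the same view in one of the other scenarios, which contradicts correctness.

In (S2), node $u$ receives the same messages from $W_i$ as in (S1), because $c$ and $v$ have the same profile. Node $v$ has the same view as in $\Gad(i',U,v)$, by Lemma~\ref{lem:sets}. By the choice of $i'$, it sends to $u$ the same message as in (S1). So $u$ cannot distinguish (S1) from (S2).

In (S3), node $v$ receives the same messages from $W_i$ as in (S1), by Lemma~\ref{lem:sets}. Node $u$ has the same view as in $\Gad(i',U,v)$, so it sends to $v$ the same message as in (S1). So $v$ cannot distinguish (S1) from (S3).

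In (S4), the view of $u$ before round $\tf$ is the same as in $\Gad(i,U,c)$, and its new neighbor is $c$. It therefore sends to $W_i$ the messages recorded in the profile of $c$, which are those of (S1). Node $v$ sends $f_i(v,c)=f_i(v,u)$ to $W_i$. So no node of (S1) other than $u$ and $v$ can distinguish (S1) from (S4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixLB}]
We maintain $S\subseteq S_0$ and $A\subseteq[k]\times[r]$ such that no node of $S$ blocks another node of $S$. Initially, $S=S_0$ and $A=\emptyset$.

Suppose that $|S|\ge2\sqrt n$. We claim that some $u\in U$ is blocked by at most half of $S$. Otherwise, for every nonempty subset of $U$, some node of $S$ blocks more than half of it. Choosing greedily, we obtain $Q\subseteq S$ with $|Q|\le\lambda+1$ that blocks all of $U$. But $Q$ blocks no node of $S\setminus Q$, and $|S\setminus Q|\ge\sqrt n$. This contradicts Lemma~\ref{lem:sets}.

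Take such a $u$. Among the nodes of $S$ that do not block it, let $S'$ be a largest class with the same $u$-profile, so $|S'|\ge|S|/(2R')$. Let $i$ be given by Lemma~\ref{lem:eliminate}. The value $\gamma=f_i(v,u)$ is the same for all $v\in S'$, and $(i,\gamma)\notin A$ because these nodes do not block $u$. Replace $S$ by $S'$ and add $(i,\gamma)$ to $A$. Lemma~\ref{lem:eliminate} shows that the invariant is preserved.

By~\eqref{eq:small}, $(2R')^{rk+1}=n^{o(1)}$, so this step can be performed $rk+1$ times. This is impossible, since $|A|\le rk$.
\end{proof}

\section{Upper Bounds for Finding Cliques}\label{sec:UB}

We begin with the shorter proof.

\subsection{Proof of Theorem~\ref{thm:mixUB}}

For distinct identifiers $x,y$, let $\diff(x,y)\in[\lambda]$ be the first position at which they differ.

\paragraph{Algorithm} When an existing node $x$ gains a neighbor $y$, it sends the position $\diff(x,y)$ to all its neighbors. A node sends nothing in the round in which it is inserted. Each node $a$ records the edges of $G^0$, its own edges, and the edges found by the following rules.
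\begin{enumerate}
\item If two neighbors $b,c$ both send $\diff(b,c)$ in the same round, then $a$ records $\{b,c\}$. In the next round, it sends an acknowledgment to $b$ and $c$.
\item If $a$ already existed, gains a neighbor $b$, and receives a position from a neighbor $c\ne b$ in the same round, then it records $\{b,c\}$.
\item If $a$ gained a neighbor $b$ in the previous round and now receives an acknowledgment from $c$, then it records $\{b,c\}$.
\end{enumerate}
Each node lists the $s$-cliques whose edges it has recorded.

\paragraph{Correctness} All recorded edges exist. In Rule 1, the change cannot be a node insertion, because the new node would differ from both $b$ and $c$ at a position where these two differ. So it is the insertion of $\{b,c\}$. In Rule 2, the change cannot be the insertion of $\{a,b\}$, since then $c$ would send no position. So it is the insertion of $b$, and $c$ is adjacent to $b$. In Rule 3, node $c$ applied Rule 1 to the edge $\{a,b\}$, so it is adjacent to $b$.

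Consider a triangle $\{a,b,c\}$ completed in round $\tau\ge1$. If the change inserts the edge $\{b,c\}$, the node $b$, or the node $c$, then $a$ records $\{b,c\}$ in round $\tau$ by Rule 1 or 2. If it inserts the edge $\{a,b\}$ or $\{a,c\}$, then $a$ does so in round $\tau+1$ by Rule 3. The only remaining case is that $a$ itself is inserted, after $b$, $c$, and the edge between them.

Now let an $s$-clique $X$ be completed in round $t\ge1$. If the change is a node insertion, let $a$ be an earliest inserted node of $X$. If it is the insertion of $\{u,v\}$, let $a$ be an earliest inserted node of $X\setminus\{u,v\}$. In both cases, no edge of $X$ was inserted strictly before $a$, so the remaining case does not occur for $a$ within $X$. Also, the change in round $t$ is not an edge insertion at $a$. Hence $a$ has recorded all edges of $X$ by the end of round $t$.

\paragraph{Bandwidth} A message holds at most one position and one further bit, so it has $\log\log n+O(1)$ bits.\qed

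\subsection{Recognizing Frequent Identifiers}

For the rest of the section, fix an integer $b$ with $\sqrt\lambda\le b\le\lambda/2$, and let
\[
L=\lceil\lambda/b\rceil,\qquad m=4(L+1).
\]
Then $2\le L\le b$, and any fixed power of $\lambda$ is at most $2^b$. An identifier consists of $L$ \emph{chunks} of $b$ bits.

The next lemma is a two-party statement. Sending one chunk per occurrence does not prove it, because the receiver would not know which chunks belong together.

\begin{lemma}\label{lem:frequent}
There is a deterministic protocol in which a sender reads a stream of identifiers and sends $O(b)$ bits after each one, such that at all times the receiver accepts every identifier that has occurred at least $m$ times and none that has not occurred.
\end{lemma}

\begin{proof}
The sender ignores the occurrences of an identifier after the $m$th.

\emph{Batches.} For each level $d\in\{0,\ldots,L\}$, the sender keeps one open batch of capacity $c_d=2^{db}$. A full batch is closed at once and replaced by an empty one. An occurrence of $y$ is inserted at the highest level whose open batch does not contain $y$. Such a level exists because $c_0=1$. The sender announces this level.

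\emph{Filters.} Let $g_y$ be the polynomial whose coefficients are the bits of $y$. When a batch $\beta$ at level $d$ closes, the sender chooses $\alpha$ in the field of size $2^{(d+9)b}$, in a way specified below. The \emph{filter} of $\beta$ consists of $\alpha$ and the set $\{g_y(\alpha):y\in\beta\}$. An identifier $z$ \emph{passes} the filter if $g_z(\alpha)$ is in this set. For uniform $\alpha$, a fixed $z\notin\beta$ passes with probability at most $c_d\lambda/2^{(d+9)b}\le2^{-8b}$.

The filter can be encoded in $(d+9)b+c_d\log(e2^{9b})+O(1)=O(bc_d)$ bits. It is sent in $c_d$ pieces, one with each of the next $c_d$ insertions at level $d$. Thus each level has at most two batches whose filters have not arrived. Of the $m$ distinct batches that contain an identifier with $m$ occurrences, at least $m-2(L+1)=m/2$ have been delivered.

\emph{Addresses.} Both parties keep counters $o_L,\ldots,o_0$, initially zero. When a batch at level $d$ closes, $o_d$ increases by one and all lower counters are reset to zero. At each moment, the open batch at level $d$ \emph{carries} the address $(o_L,\ldots,o_d)$. A batch may carry several addresses over time, but each address is carried by at most one batch.

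All counters are at most $m2^b$. For $o_L$, this follows from $c_L\ge n$. For $d<L$, the open batch at level $d+1$ has not been replaced since the last reset of $o_d$. Only its members can be inserted at level $d$, so there have been at most $mc_{d+1}=m2^bc_d$ such insertions.

Suppose that $y$ is inserted at level $d$, and let $d'>d$ be the lowest level with $o_{d'}\ne0$, if there is one. The open batch at level $d'$ contains $y$. It was opened at the last increase of $o_{d'}$ and has carried the same address ever since. So the address of the current insertion has the following form: either nothing or the address of an earlier insertion of $y$, then some zeros, then one counter value.

Call a sequence of $m$ addresses \emph{admissible} if each has this form with respect to its predecessors. There are at most $(m(L+1)(m2^b+1))^m\le2^{2bm}$ admissible sequences. Let $\mathcal F$ be the family of sets of $m/2$ addresses taken from one admissible sequence, so $|\mathcal F|\le2^{3bm}$.

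\emph{Acceptance.} The receiver accepts $z$ if, for some $\mathcal A\in\mathcal F$, the addresses in $\mathcal A$ were carried by $m/2$ distinct batches whose filters have arrived and are passed by $z$. By the above, every identifier with $m$ occurrences is accepted.

It remains to choose the values $\alpha$. Give each pair $(z,\mathcal A)\in[n]\times\mathcal F$ the initial weight $2^{-4bm}$. The total weight is at most $n2^{-bm}<1$. When a batch $\beta$ closes, update each pair for which $\beta$ has carried an address in $\mathcal A$. Multiply its weight by $2^{8b}$ if $z\notin\beta$ and $z$ passes the filter, and by zero otherwise. For uniform $\alpha$, the expected total weight does not increase, so the sender can choose $\alpha$ such that it does not increase. If an identifier $z$ that never occurred were accepted through $\mathcal A$, then $(z,\mathcal A)$ would have weight $2^{-4bm}(2^{8b})^{m/2}=1$, a contradiction.
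\end{proof}

\subsection{Proof of Theorem~\ref{thm:memUB}}

An edge insertion in round $\tau$ creates two \emph{events}, $(\tau,0)$ and $(\tau,1)$. Their \emph{owners} are the smaller and the larger endpoint, respectively, and the second coordinate is the \emph{side}. All nodes exist from the start, so they know the round number. We describe six background procedures, each using $O(b)$ bits per edge and round, and then the message sent across a new edge.

\paragraph{Signals} In round $\tau$, each endpoint of the new edge sends its side to all its neighbors. In round $\tau+1$, each node reports to all its neighbors which sides it heard in round $\tau$. Thus, at the end of round $\tau+1$, each node $x$ knows, for each event of round $\tau$, which nodes of $N^{\tau+1}(x)$ are adjacent in $G^\tau$ to its owner. It need not know who the owner is.

\begin{observation}[{cf.~\cite{BC}}]\label{obs:nbhd}
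At the end of round $t$, each node $x$ knows all edges of $G^t$ among $N^{t-1}(x)$.
\end{observation}

\begin{proof}
Consider a triangle $\{x,y,z\}$ of $G^t$ that is not in $G^0$, with $y,z\in N^{t-1}(x)$. If its last edge is $\{y,z\}$, then $x$ hears both signals. Otherwise its last edge is, say, $\{x,y\}$, inserted in a round $\tau\le t-1$. Then $x$ learns $\{y,z\}$ from the report of $z$ in round $\tau+1$.
\end{proof}

\paragraph{Stacks} When a node $w$ gains a neighbor $y$, it pushes $y$ onto a stack. In each round, after any push, it sends the next chunk of the top entry to all its neighbors. An entry is \emph{pending} until its $L$ chunks have been sent, and is then popped. A node that was adjacent to $w$ before the push sees all later pushes through the signals. So it knows whether the entry is pending. Once the entry is popped, it knows $y$ and the event of $y$ at that insertion.

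\begin{lemma}\label{lem:stack}
If an entry pushed by $w$ in round $\tau$ is pending at the end of round $\tau'$, then $w$ has more than $(\tau'-\tau+1)/L$ events in $[\tau,\tau']$. In particular, $\tau'-\tau+1<nL$. At the end of any round, at most $4L(\lceil\log a\rceil+1)$ nodes have a pending entry pushed within the last $a$ rounds.
\end{lemma}

\begin{proof}
In every round of $[\tau,\tau']$, node $w$ sends a chunk of an entry pushed in this interval, and some such chunk is still unsent. This gives the first claim. If $\tau'-\tau+1\in(2^{i-1},2^i]$, then $w$ owns more than $2^{i-1}/L$ of the at most $2^{i+1}$ events in the last $2^i$ rounds. Fewer than $4L$ nodes can do so. Sum over $0\le i\le\lceil\log a\rceil$.
\end{proof}

Hence at most $K=4L(\lceil\log(nL)\rceil+1)$ stacks are nonempty at the end of any round.

\paragraph{Relays} Divide time into \emph{epochs} of $P=K^2L$ rounds. Consider an epoch with last round $\rho$, and let $H$ be the set of nodes whose stacks are nonempty at the end of round $\rho$. A node is \emph{rich} in this epoch if it has at least $L$ neighbors in $H$. The following four steps take one epoch each. All adjacencies in this procedure refer to $G^\rho$.
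\begin{enumerate}
\item The nodes of $H$ notify their neighbors. Each node then sends to its neighbors the identifiers of its neighbors in $H$.
\item Each $w\in H$ chooses a maximal set of pairs $(x,h)$ with $x\in N^\rho(w)$ and $h\in H\cap N^\rho(x)$, in which no first coordinate and no second coordinate is repeated. The chosen nodes $x$ are called \emph{relays}. Node $w$ assigns distinct values $\alpha_h\in\mathbb F_{2^b}$ to the chosen nodes $h$.

For each neighbor $y$ that $w$ gained in the epoch, let $p_y$ be the polynomial of degree less than $L$ whose coefficients are the chunks of $y$. The \emph{packet} for $y$ and $h$ consists of $\alpha_h$, $p_y(\alpha_h)$, and the event of $y$ at that insertion, with its round given relative to the epoch. For each pair $(x,h)$, node $w$ sends to $x$ the identifier $h$ and the packets for $h$.
\item Each relay forwards its packets to the nodes $h$ they are meant for, and tells all its neighbors that it is a relay.
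\item Each $h\in H$ forwards the packets meant for it to all its neighbors. Each node also sends to its neighbors the identifiers of all relays adjacent to it.
\end{enumerate}
A packet has $O(b)$ bits. In each step, an edge carries in each direction at most one packet for each of the at most $2P$ events of the epoch. There are at most $K^2$ relays, and $K^2\lambda\le Pb$. So $O(b)$ bits per round suffice. The epoch is \emph{processed} at the end of round $\rho+4P$.

\begin{lemma}\label{lem:relay}
Suppose that $w\in H$ gains a neighbor $y$ in round $\tau$ of the epoch, and that $x\in N^\rho(w)\setminus\{y\}$ is rich. Once the epoch is processed, either $x$ knows that $y$ owns its event of round $\tau$, or $y$ knows $N^\rho(x)\cap N^\rho(y)$.
\end{lemma}

\begin{proof}
If $x$ is a relay, every common neighbor sends its identifier to $y$ in Step 4. Otherwise, by maximality, every neighbor of $x$ in $H$ occurs in a pair chosen by $w$. Then $x$ receives the values of $p_y$ at $L$ distinct points and recovers $y$.
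\end{proof}

\paragraph{Frequent neighbors} On each edge $\{w,x\}$, from the time it is present, $w$ runs the protocol of Lemma~\ref{lem:frequent} with receiver $x$, and vice versa. In each round, $w$ feeds into the stream the at most two neighbors whose signals it heard in the previous round. If $x$ accepts $y$, then it knows that $y$ is adjacent to $w$.

\paragraph{Requests} Suppose that $x$ learns in round $\tau+1$ that it has at least $L$ common neighbors in $G^\tau$ with the owner of an event of round $\tau$. These neighbors know the owner. In round $\tau+2$, node $x$ asks $L$ of them for one chunk each, and by the end of round $\tau+3$ it knows the owner.

\paragraph{Sampled rounds} A \emph{block} is an interval of rounds $J=(jM,(j+1)M]$, where $M\le n$ is a power of two and $j\ge0$. Let $R_J(y)=jM+R_M(y)$, using a fixed family from Lemma~\ref{lem:disperser}.

Suppose that $w$ has at least $M/(4L)$ events in $J$. Call an entry $y$ \emph{exceptional} if it is pending at the end of $J$ and $w$ has no event in $R_J(y)$. During the next $M$ rounds, $w$ sends to all its neighbors each exceptional $y$, together with the event of $y$ at which it was pushed. There are at most $M/\lambda^3$ exceptional entries, and each takes $O(\lambda)$ bits by Lemma~\ref{lem:stack}. In particular, there are none if $M<\lambda^3$. So it suffices to give each block length one bit in every $(\lambda+1)$st round.

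Let $\mathcal R_t(y)$ consist of the $16L$ rounds preceding $t$ and of the sets $R_J(y)$ for all blocks $J\subseteq[t-32L|J|,\,t-1]$. Every node can compute this set, and its size is $\lambda^{O(1)}$.

\paragraph{Settled rounds and open nodes} Suppose that $\{u,v\}$ is inserted in round $t$. Let $C^\tau=N^\tau(u)\cap N^\tau(v)$ and $C=C^{t-1}$. By Observation~\ref{obs:nbhd}, all nodes other than $u$ and $v$ can give correct outputs, as can all nodes in a round without a change. It remains for $u$ and $v$ to decide whether $C$ contains an $(s-2)$-clique.

For $x\in\{u,v\}$, let $C_x\subseteq C$ be the set of nodes that $x$ knows to be common neighbors at the end of round $t-1$. Formally, these are the nodes that belong to $N^{t-1}(u)\cap N^{t-1}(v)$ in every execution giving $x$ the same view through round $t-1$. Node $x$ can compute $C_x$.

A round $\tau\le t-1$ is \emph{settled} if $C^\tau\subseteq C_u$ or $C^\tau\subseteq C_v$. Round $0$ is settled. Let $\theta$ be the last settled round, and call the nodes of $C\setminus C^\theta$ \emph{open}. The reports give the following.

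\begin{observation}\label{obs:settle}
If, by the end of round $t-1$, one endpoint knows that the other owns a specific event of round $\tau\le t-2$, then $\tau$ is settled.
\end{observation}

The \emph{short list} $\Lambda_x$ of an endpoint $x$ is computed from the situation at the end of round $t-1$. It consists of:
\begin{enumerate}
\item[(a)] the $m+1$ neighbors that $x$ gained most recently, or all that it gained if there are fewer;
\item[(b)] each neighbor with a pending entry that was pushed within the last $5P$ rounds, at a time when it was already adjacent to $x$;
\item[(c)] the neighbors that $x$ had in $H$ in the latest processed epoch in which $x$ was not rich, if there is such an epoch.
\end{enumerate}
By Lemma~\ref{lem:stack}, $|\Lambda_x|=O(L\log P)=O(L\log\log n)$.

\begin{lemma}\label{lem:open}
Let $w$ be open, and let $\tau$ be the first round with $w\in C^\tau$. Then $w\in\Lambda_u\cap\Lambda_v$, and $w$ has an event in a round of $(\mathcal R_t(u)\cup\mathcal R_t(v))\cap[\tau,t-1]$.
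\end{lemma}

\begin{proof}
Round $\tau$ is not settled. Write $\{u,v\}=\{x,y\}$, where $\{w,y\}$ is inserted in round $\tau$ and $\{w,x\}$ was present before. The entry $y$ in the stack of $w$ is pending at the end of round $t-1$. Otherwise $\tau\le t-L\le t-2$, and Observation~\ref{obs:settle} would settle $\tau$.

\emph{The list of $y$.} If $y$ had $m$ events in $(\tau,t-2]$, then $x$ would accept $y$ in the protocol run by each node of $C^\tau$, which would settle $\tau$. So $y$ has at most $m$ events in $(\tau,t-1]$, and $w$ is in part (a) of $\Lambda_y$.

\emph{The list of $x$.} If the epoch containing $\tau$ is not processed by the end of round $t-1$, then $\tau>t-5P$, and $w$ is in part (b) of $\Lambda_x$. Suppose that it is processed. Since the entry is pending, $w\in H$ in this epoch. Both outcomes of Lemma~\ref{lem:relay} would settle $\tau$, so $x$ is not rich in this epoch. Hence the epoch used in part (c) exists and ends in a round of $[\tau,t-1]$. The entry is pending at that time, so $w$ is in part (c) of $\Lambda_x$.

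\emph{The event.} Let $a=t-\tau$. If $a\le16L$, take the event of round $\tau$. Otherwise, let $M$ be the power of two in $(a/(32L),\,a/(16L)]$. By Lemma~\ref{lem:stack}, $M\le n$, and $w$ has more than $a/(2L)$ events in the $\lceil a/2\rceil$ rounds starting at $\tau$. The blocks of length $M$ inside this window cover all but at most $2M\le a/(8L)$ of its rounds, and there are at most $a/M$ of them. So one of them, $J$, contains at least $M/(4L)$ events of $w$.

The announcements for $J$ finish by round $t-1$, because $\lceil a/2\rceil+M\le a$. By Observation~\ref{obs:settle}, $y$ is therefore not exceptional, so $w$ has an event in $R_J(y)$. Finally, $J\subseteq[\tau,t-1]\subseteq[t-32LM,\,t-1]$, so $R_J(y)\subseteq\mathcal R_t(y)$.
\end{proof}

\begin{lemma}\label{lem:many}
If $|C|\ge L+3$, then every open node entered $C$ in one of the rounds $t-3,t-2,t-1$.
\end{lemma}

\begin{proof}
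We may assume that $t\ge4$, and it suffices to show that $t-4$ is settled. The common neighborhood grows by at most one node per round, so $|C^{t-4}|\ge L$. If $C^{t-4}=C^0$, we are done. Otherwise, let $\tau\le t-4$ be the last round in which it grew. One endpoint owns an event of round $\tau$, and the other learns this through its requests by round $\tau+3\le t-1$. So $\tau$ is settled, and $C^\tau=C^{t-4}$.
\end{proof}

\paragraph{The message on the new edge} We describe the message from $u$ to $v$ and the decision of $v$. The other direction is symmetric. Recall that $v$ knows all edges among $N^{t-1}(v)$ at the end of round $t$.

If $u$ had an event in round $t-1$, it sends its side. The reports of round $t$ then give $v$ the set $C$, and $v$ decides.

Otherwise, by Observation~\ref{obs:nbhd}, $u$ already knows all edges among $N^{t-1}(u)$. The \emph{name} of $w\in\Lambda_u$ is the latest event of $w$, among the rounds of $\mathcal R_t(u)\cup\mathcal R_t(v)$, whose signal $u$ heard. Nodes without such an event are dropped from $\Lambda_u$. Node $u$ sends all names, each encoded as a side and an index into this set of rounds. This takes $O(L(\log\log n)^2)$ bits.

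Node $v$ \emph{recognizes} a name if it heard the signal of that event, and in this case it knows the owner. Let $Q$ be the set of recognized nodes. An event has only one owner, so $Q\subseteq C$. By Lemma~\ref{lem:open}, each open node has a name from a round in which it was adjacent to both endpoints. So $Q$ contains all open nodes.

Node $v$ first tests whether $C_v\cup Q$ contains an $(s-2)$-clique. If $C^\theta\subseteq C_v$, this set is $C$, and the test is conclusive. Otherwise $C^\theta\subseteq C_u$ and $C=C_u\cup Q$. To cover this case, $u$ always appends the following information for a second test.
\begin{description}
\item[Case $s\le4$] Node $u$ says whether $C_u$ contains an $(s-2)$-clique and, for each $w\in\Lambda_u$, whether $C_u\cup\{w\}$ does. Node $v$ uses the first bit and the bits for $w\in Q$. A clique in $C_u\cup Q$ with at most two nodes either lies in $Q$, and is found by the first test, or has at most one node outside $C_u$.
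\item[Case $s\ge5$] Node $u$ chooses a set $Z\subseteq C_u$ of size $O(L)$. If $|C_u|<L+3$, it takes $Z=C_u$. Otherwise, let $F$ be the set of at most six neighbors whose signals it heard in the last three rounds. By Lemma~\ref{lem:many}, $F$ contains all open nodes. For each $F'\subseteq F$ such that $C_u\cup F'$ contains an $(s-2)$-clique, $u$ picks one such clique and puts its nodes from $C_u$ into $Z$.

In both cases, if $C^\theta\subseteq C_u$ and $C$ contains an $(s-2)$-clique, then so does $Z\cup Q$. In the second case, this follows by taking $F'$ to be the set of open nodes.

Node $u$ sends the adjacency matrices of $Z\times Z$ and $Z\times\Lambda_u$, without the identifiers of $Z$. This takes $O(L^2\log\log n)$ bits. Node $v$ searches for an $(s-2)$-clique in the resulting graph on the disjoint union of $Z$ and $Q$. A node in $Z\cap Q$ has two nonadjacent copies in this graph, so every clique found is a true clique in $C$.
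\end{description}
Each test succeeds only if $C$ contains an $(s-2)$-clique, and if it does, then at least one test succeeds. Hence $v$ decides correctly.

\paragraph{Bandwidth} For $s\le4$, the bandwidth is $O(b+L(\log\log n)^2)$, and we take $b=\lceil\sqrt{\log n}\,\log\log n\rceil$. For $s\ge5$, it is $O(b+L(\log\log n)^2+L^2\log\log n)$, and we take $b=\lceil\log^{2/3}n\,(\log\log n)^{1/3}\rceil$. In both cases the bandwidth is $O(b)$.\qed

\section{Conclusions and Open Problems}\label{sec:concl}

Under both kinds of insertion, one-round clique detection and listing have bandwidth complexity $\Theta(\log\log n)$. Under edge insertions, one-round membership-detection needs a power of $\log n$ strictly between $0$ and $1$. Our bounds on this power do not match.

\begin{question}
What is the exponent of $\log n$ for $\MemDetect(K_s)$ under edge insertions? Our bounds place it in $[1/3,1/2]$ for $s\le4$ and in $[1/3,2/3]$ for $s\ge5$. Does it depend on $s$?
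\end{question}

Our hard instance tests only the old endpoint $u$. A natural way to seek a stronger bound is to attach each old node to many hubs and to test the new endpoint $v$ instead. The hubs can then communicate through the old nodes, so the product structure in Lemma~\ref{lem:clone} is lost. The resulting problem resembles the multiphase game of P\u{a}tra\c{s}cu~\cite{Pat}, for which strong lower bounds are open~\cite{Ko}. We know of no formal reduction.

\begin{question}
How do the two complexities grow with the maximum degree, between the bounded-degree results of~\cite{CCCMY} and the general bounds proved here?
\end{question}

\end{document}
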